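\documentclass{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\mb}{\mathbf}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\leftrightarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Vector Gaussian Rate-Distortion with Two Decoders\\ at All Distortion Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An encoder describes a $k$-dimensional Gaussian source to two decoders with different Gaussian side information. Unal and Wagner proved that Gaussian test channels are optimal under trace and scaled-identity distortion constraints when both distortions are small. We show that the smallness hypothesis can be dropped for all side information if and only if $k\le 2$. In every dimension we drop it for products of bivariate instances and, under trace constraints, whenever the two conditional covariance matrices are within a factor of three of each other. For each $k\ge3$ we give instances in which a non-Gaussian description beats Gaussian test channels of every block length. We also prove the conjecture of Unal and Wagner that their Minimax bound can exceed their Maximin bound.
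\end{abstract}

\section{Introduction}

We study the Heegard--Berger problem~\cite{HB}, in which one message must serve two decoders that observe different side information. Heegard and Berger found the optimal rate when one observation is a degraded version of the other. Later solutions cover products of two oppositely degraded sources~\cite{Watanabe} and certain problems with conditionally less noisy side information~\cite{TOW} or degraded reconstruction sets~\cite{BZ}. For vector Gaussian sources, the degraded case is solved for any number of decoders~\cite{XGLC}.

The work closest to ours is that of Unal and Wagner~\cite{UW}, who treat vector Gaussian sources without degradedness. Let $K_i$ be the covariance of the source given the side information of Decoder $i$. Suppose that this decoder's error covariance must have trace at most $d_i$, or that it must be dominated by $d_iI$. Theorems 3 and 4 of~\cite{UW} show that the Heegard--Berger scheme with Gaussian test channels is optimal provided that
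\begin{equation}\label{eq:small}
d_1I\preceq K_1\quad\text{and}\quad d_2I\preceq K_2 .
\end{equation}
This hypothesis is restrictive. Under a trace constraint it puts the total error below the smallest eigenvalue of $K_i$, which forces a rate of at least $\frac k2\log k$ in dimension $k$. It also fails as soon as a decoder already knows one direction of the source well.

We ask when \eqref{eq:small} can be removed, and we determine the rate-distortion function at \emph{all} distortion levels for two families of instances. The first consists of bivariate sources with arbitrary side information, and products of these. It includes a white source of any dimension when each decoder observes an arbitrary subspace in white noise. The second, for trace constraints, consists of all instances with $\frac13K_1\preceq K_2\preceq 3K_1$. Neither family requires degradedness or commuting covariances. We then show that \eqref{eq:small} cannot simply be deleted in any dimension $k\ge3$.

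Our converse regards the conditional entropy of the message as a function of a variable Gaussian side information, and compares its increments along pairs of line segments. One of the two segments may join observations that are not ordered by degradation. Several ingredients come from earlier work. Building enhanced observations from Lagrange multipliers is due to Weingarten, Steinberg and Shamai~\cite{WSS}. The monotonicity that we use is a linearized form of the variance-drop lemma of~\cite{UW}, or equivalently of the matrix Fisher information inequality behind the path arguments of~\cite{LV,XGLC}. Related problems with a single distortion constraint arise in secure source coding~\cite{EU,XC}. Our counterexample is in the spirit of the Hermite perturbations of Abbe and Zheng~\cite{AZ}.

Section~\ref{sec:def} formulates the problem, and Section~\ref{sec:lb} proves the lower bound. The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:ach} analyzes the Gaussian and non-Gaussian schemes, and Section~\ref{sec:conv} completes the converse. Section~\ref{sec:end} settles the conjecture of~\cite{UW} and says what remains open.

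\section{Problem Definition}\label{sec:def}

The vectors $\mb X,\mb Y_1,\mb Y_2$ are zero-mean and jointly Gaussian, and $\mb X\in\mathbb R^k$ has covariance $K_{\mb X}$. We write $K_{\mb X|\mb V}$ for the covariance of $\mb X-\mathbb E[\mb X|\mb V]$, and we assume that $K_i=K_{\mb X|\mb Y_i}\succ0$. Since $\mathbb E[\mb X|\mb Y_i]$ is a sufficient statistic, the problem depends only on the triple $(K_{\mb X},K_1,K_2)$, which we call an \emph{instance}. Every triple with $0\prec K_i\preceq K_{\mb X}$ occurs.

\begin{notation}
Logarithms are natural, $|F|$ is the determinant, and $\|F\|$ is the spectral norm. The positive and negative parts of a symmetric matrix $F$ are $F^+$ and $F^-$, so that $F=F^+-F^-$. The distortion measure is either
\[
\Gamma(E)=\Tr E\quad\text{(trace)}\qquad\text{or}\qquad \Gamma(E)=\|E\|\quad\text{(scaled identity)}.
\]
In the second case $\Gamma(E)\le d$ means $E\preceq dI$.
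\end{notation}

\begin{definition}
A \emph{code} of length $n$ maps $n$ i.i.d.\ source vectors to a message $J=f(\mb X^n)$ in a finite set $\mathcal J$. Its rate is $\frac1n\log\#\mathcal J$. Decoder $i$ estimates $\mb X^n$ from $(J,\mb Y_i^n)$, and $\wh E_i$ denotes its error covariance averaged over the $n$ letters. For $\mb d=(d_1,d_2)$ with $d_i>0$, the \emph{rate-distortion function} $R(\mb d)$ is the infimum of those $r$ such that, for every $\epsilon>0$, some code of rate at most $r+\epsilon$ has $\Gamma(\wh E_i)\le d_i+\epsilon$ for both $i$.
\end{definition}

We may assume that the decoders use conditional means. By time sharing, $R(\mb d)$ is convex and hence continuous.

\begin{definition}
A \emph{Gaussian scheme} is a triple $(S,S_1,S_2)$ of positive semidefinite $k\times k$ matrices. We associate with it
\[
G_i=(K_i^{-1}+S)^{-1},\qquad E_i=(K_i^{-1}+S+S_i)^{-1},\qquad
R_i=\frac12\log\frac{|K_i|}{|G_i|}+\frac12\sum_{j=1}^2\log\frac{|G_j|}{|E_j|}.
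\]
It is \emph{feasible} if $\Gamma(E_i)\le d_i$ for both $i$, and we set
\begin{equation}\label{eq:RG}
R_G(\mb d)=\min_{\text{feasible }(S,S_1,S_2)}\max\{R_1,R_2\}.
\end{equation}
A Gaussian scheme of \emph{block length} $n$ is defined in the same way with $I_n\otimes K_i$ in place of $K_i$. Its rates are divided by $n$, and its error covariance $\bar E_i$ is the average of the $n$ diagonal blocks of $E_i$. The infimum of the resulting rate over all $n$ is $R_G^\infty(\mb d)$.
\end{definition}

Here $S$ is the precision of a common description and $S_i$ is that of a private description for Decoder $i$. The function $R_G$ is the achievable rate of~\cite[Theorem 5]{UW}, and $R\le R_G^\infty\le R_G$; see Section~\ref{sec:ach}.

\begin{definition}
A \emph{decomposition} of an instance is an orthonormal basis, partitioned into blocks, in which $K_{\mb X}$, $K_1$ and $K_2$ are all block diagonal. A single block is allowed.
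\end{definition}

\section{Lower Bound}\label{sec:lb}

The bound is attached to a Gaussian scheme that satisfies first-order conditions.

\begin{definition}
A Gaussian scheme is \emph{stationary}, with multipliers $\lambda_i\ge0$ and $Q_i\succeq0$, if $\lambda_1+\lambda_2=1$ and
\begin{align}
C_i&:=E_i-E_iQ_iE_i\succeq0, & C_iS_i&=0,\label{eq:C}\\
M&:=C_1+C_2-\lambda_2G_1-\lambda_1G_2\succeq0, & MS&=0.\label{eq:M}
\end{align}
We then put $F_i=(1-\lambda_i)G_i-C_i$.
\end{definition}

Note that $C_i\preceq E_i\preceq G_i$ and $F_1+F_2=-M$. In particular, $F_1\preceq-F_2$. Stationarity alone does not give a converse. We also need a matrix of a special form between $F_1$ and $-F_2$.

\begin{definition}
A \emph{bridge of type 1} is a pair of symmetric matrices $(A,Z)$ such that
\begin{equation}\label{eq:bridge}
0\preceq A\preceq Z\preceq G_1,\qquad A\preceq C_2,\qquad F_1\preceq A-\lambda_1Z\preceq-F_2 .
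\end{equation}
A \emph{bridge of type 2} is defined by exchanging the indices. A bridge \emph{on a block} is defined by restricting all matrices to that block.
\end{definition}

One can think of $A$ as an enhancement of both observations and of $Z$ as an enhancement of the first only. No order between $Z$ and $G_2$ is required.

\begin{theorem}\label{thm:lb}
Fix a decomposition and a stationary scheme for which $S$, $S_i$ and $Q_i$ are block diagonal. If there is a bridge, of either type, on every block, then every code satisfies
\begin{equation}\label{eq:lb}
\frac2nH(J)+\sum_{i=1}^2\Tr Q_i(\wh E_i-E_i)\ \ge\ 2(\lambda_1R_1+\lambda_2R_2).
\end{equation}
\end{theorem}

For the proof, fix a code. Given any $S\succeq0$, let
\[
\mathcal G_S=\{G:\ 0\preceq G\preceq(K_{\mb X}^{-1}+S)^{-1}\}.
\]
For $G\in\mathcal G_S$ we have $S^{1/2}GS^{1/2}\prec I$, so $\Sigma(G)=(I-GS)^{-1}G$ is well defined and continuous. It equals $(G^{-1}-S)^{-1}$ when $G\succ0$, and hence $0\preceq\Sigma(G)\preceq K_{\mb X}$. Let $\mb Y_G$ be Gaussian side information with $K_{\mb X|\mb Y_G}=\Sigma(G)$. Define
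\[
\phi_S(G)=\frac2nH(J|\mb Y_G^n)+\log|I-GS|,
\]
and let $\wh E(G)$ be the time-averaged error covariance of $\mathbb E[\mb X^n|J,\mb Y_G^n]$. Since $J$ is a function of $\mb X^n$, we have $\phi_S(0)=0$.

\begin{lemma}\label{lem:seg}
The function $\phi_S$ has the following properties.
\begin{enumerate}
\item[(i)] If $0\prec G\in\mathcal G_S$ and $0\preceq C\preceq G$, then
\[
\phi_S(G)-\phi_S(C)\ge\Tr\big[(G-C)\,G^{-1}(G-\wh E(G))G^{-1}\big].
\]
\item[(ii)] Let $P_0,P_1,\wt P_0,\wt P_1\in\mathcal G_S$ satisfy $P_0\preceq P_1$, $P_0\preceq\wt P_0$ and $P_1\preceq\wt P_1$. Suppose that $\theta\ge0$ and that
$N=P_1-P_0-\theta(\wt P_1-\wt P_0)$
satisfies $N\succeq0$ and $NS=0$. Then
\[
\phi_S(P_1)-\phi_S(P_0)\ge\theta\big[\phi_S(\wt P_1)-\phi_S(\wt P_0)\big].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:seg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Write $\phi=\phi_S$. Since $\Sigma(G_i)=K_i$,
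\begin{equation}\label{eq:step1}
\frac2nH(J)\ge\frac2nH(J|\mb Y_i^n)=\phi(G_i)+\log\frac{|K_i|}{|G_i|}.
\end{equation}
Next consider $\phi_{S+S_i}$. For this function it is the point $E_i$ that corresponds to $\mb Y_i$, so
$\phi_{S+S_i}(E_i)=\phi(G_i)-\log(|G_i|/|E_i|)$.
Also $\phi_{S+S_i}(C_i)=\phi(C_i)$, because $C_i(S+S_i)=C_iS$. As $E_i-C_i=E_iQ_iE_i$, Lemma~\ref{lem:seg}(i) gives
\begin{equation}\label{eq:step2}
\phi(G_i)-\phi(C_i)\ge\log\frac{|G_i|}{|E_i|}+\Tr Q_i(E_i-\wh E_i).
\end{equation}
We claim that
\begin{equation}\label{eq:four}
\phi(C_1)+\phi(C_2)-\phi(0)-\lambda_2\phi(G_1)-\lambda_1\phi(G_2)\ge0 .
\end{equation}
Adding \eqref{eq:four} to both cases of \eqref{eq:step2} bounds $\lambda_1\phi(G_1)+\lambda_2\phi(G_2)$ from below. Substituting this bound into the $\lambda$-weighted average of \eqref{eq:step1} gives \eqref{eq:lb}.

To prove \eqref{eq:four}, choose a bridge on each block and merge the blocks of the same type. Direct sums of bridges of one type are bridges. We thus have a first block with a bridge $(A,Z)$ of type 1 and a second block with a bridge of type 2; either block may be empty. For the rest of the proof, unprimed and primed letters denote restrictions to the first and second block, and $\phi(P,P')=\phi(\diag(P,P'))$. The matrix $(K_{\mb X}^{-1}+S)^{-1}$ is block diagonal and dominates $\diag(G_i,G_i')$ for both $i$. Therefore all points used below lie in $\mathcal G_S$.

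Put $\bar Z=\lambda_2G_1+\lambda_1Z$, so that $Z\preceq\bar Z\preceq G_1$. By \eqref{eq:bridge}, the matrices
\[
N_1=A-(\bar Z-C_1)=A-\lambda_1Z-F_1,\qquad
N_2=C_2-A-\lambda_1(G_2-Z)=-F_2-(A-\lambda_1Z)
\]
are positive semidefinite. Their sum is $M$, so $N_1S=N_2S=0$. Four applications of Lemma~\ref{lem:seg}(ii), with $N$ equal on the first block to $N_2$, $0$, $N_1$ and $0$ respectively, give
\begin{align*}
\phi(C_2,C_2')-\phi(A,C_2')&\ge\lambda_1[\phi(G_2,G_2')-\phi(Z,G_2')],\\
\phi(A,C_2')-\phi(A,0)&\ge\phi(Z,C_2')-\phi(Z,0),\\
\phi(A,0)-\phi(0,0)&\ge\phi(\bar Z,C_1')-\phi(C_1,C_1'),\\
\phi(\bar Z,C_1')-\phi(Z,C_1')&\ge\lambda_2[\phi(G_1,G_1')-\phi(Z,G_1')].
\end{align*}
Their sum shows that the left side of \eqref{eq:four} is at least
\[
\phi(Z,C_1')+\phi(Z,C_2')-\phi(Z,0)-\lambda_2\phi(Z,G_1')-\lambda_1\phi(Z,G_2').
\]
This is the same expression for the function $\phi(Z,\cdot)$ on the second block. Repeat the argument for that function, with the indices exchanged and with its bridge $(A',Z')$. The resulting lower bound is $(1+1-1-\lambda_2-\lambda_1)\,\phi(Z,Z')=0$.
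\end{proof}

\section{Optimality Results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be either distortion measure, and let $d_1,d_2>0$. Suppose that the instance has a decomposition in which each block satisfies at least one of the following conditions:
\begin{enumerate}
\item[(a)] its dimension is at most two;
\item[(b)] $K_1\preceq K_2$ or $K_2\preceq K_1$ on the block;
\item[(c)] $\frac13K_1\preceq K_2\preceq3K_1$ on the block, and $\Gamma$ is the trace;
\item[(d)] $d_1I\preceq K_1$ and $d_2I\preceq K_2$ on the block.
\end{enumerate}
Then $R(\mb d)=R_G(\mb d)$.
\end{theorem}

Conditions (a)--(c) do not involve the distortions. With a single block, (d) recovers the optimality statements of~\cite[Theorems 3 and 4]{UW}, and (b) is the degraded case~\cite{HB,XGLC}. Two blocks of type (b) form a product of the kind studied in~\cite{Watanabe}. The new cases are (a), (c), and their combinations with the others.

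\begin{corollary}
Let $K_{\mb X}$ be a multiple of the identity, in any dimension. Let $\mb Y_i=\Phi_i\mb X+\mb N_i$, where $\Phi_i$ has orthonormal rows and $\mb N_i$ is white Gaussian noise of variance $\nu_i>0$, independent of $\mb X$. Then $R(\mb d)=R_G(\mb d)$ for both distortion measures and all $\mb d$.
\end{corollary}
\begin{proof}
Here $K_i^{-1}=K_{\mb X}^{-1}+\nu_i^{-1}\Phi_i^T\Phi_i$. Two orthogonal projections are simultaneously block diagonal, with blocks of dimension at most two, in some orthonormal basis (Jordan's lemma; see~\cite{Halmos}).
\end{proof}

The next result shows that dimension two in (a) is the best possible, and that the factor in (c) cannot be made arbitrarily large.

\begin{theorem}\label{thm:neg}
There is a constant $\delta>0$ with the following property. For either distortion measure and every $k\ge3$, there are an instance with $K_{\mb X}$ a multiple of the identity and a pair $\mb d$ such that
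\[
R(\mb d)\le R_G^\infty(\mb d)-\delta k .
\]
\end{theorem}

\begin{corollary}
For either distortion measure, $R(\mb d)=R_G(\mb d)$ holds for all $k$-dimensional instances and all $\mb d$ if and only if $k\le2$. The same is true with $R_G^\infty$ in place of $R_G$.
\end{corollary}

\section{Achievable Schemes}\label{sec:ach}

We use the coding theorem of Heegard and Berger. It extends to real vectors and quadratic distortions by the quantization argument of~\cite{Wyner}.

\begin{theorem}[\cite{HB}]\label{thm:HB}
If $(\mb W,\mb U_1,\mb U_2)\lra\mb X\lra(\mb Y_1,\mb Y_2)$ is a Markov chain and $\Gamma(K_{\mb X|\mb W,\mb U_i,\mb Y_i})\le d_i$ for both $i$, then
\[
R(\mb d)\le\max_i I(\mb X;\mb W|\mb Y_i)+\sum_{j=1}^2I(\mb X;\mb U_j|\mb W,\mb Y_j).
\]
\end{theorem}

Take $\mb W=S^{1/2}\mb X+\mb N$ and $\mb U_i=S_i^{1/2}\mb X+\mb N_i$, with independent standard Gaussian noises. This gives $R\le R_G$, and the same choice for $\mb X^n$ gives $R\le R_G^\infty$. Every jointly Gaussian choice of finite rate has the rates and errors of some Gaussian scheme.

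\subsection{The Best Gaussian Scheme}

Call a scheme \emph{critical} if it is feasible and stationary, $\lambda_1R_1+\lambda_2R_2=\max\{R_1,R_2\}$, and
\begin{equation}\label{eq:slack}
\begin{aligned}
&Q_i=\mu_iI\ \text{ and }\ \mu_i(d_i-\Tr E_i)=0&&\text{(trace)},\\
&Q_i(d_iI-E_i)=0&&\text{(scaled identity)}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:kkt}
Fix a decomposition. The minimum of $\max\{R_1,R_2\}$ over feasible block diagonal schemes is attained. Every minimizer is critical, with block diagonal $Q_i$.
\end{proposition}
\begin{proof}
The feasible set is closed and nonempty. Since $2R_i\ge\log|I+K_i(S+S_i)|$, sublevel sets are compact, so a minimizer exists.

Write the problem as that of minimizing $2r$ subject to $2R_i\le2r$, to $S,S_i\succeq0$, and to either $\Tr E_i\le d_i$ or $E_i\preceq d_iI$. Consider the direction that adds $I$ to each of $S,S_1,S_2$ and a large constant to $r$. The derivative of $E_i$ in this direction is $-2E_i^2\prec0$, so all linearized constraints hold strictly. Robinson's constraint qualification is therefore satisfied, and Lagrange multipliers exist~\cite[Chapter 3]{BS}. Stationarity in $r$ gives $\lambda_1+\lambda_2=1$. The gradients of $\sum_i(2\lambda_iR_i+\Tr Q_iE_i)$ with respect to $S_i$ and $S$ are $C_i$ and $M$. The remaining Karush--Kuhn--Tucker conditions are thus those in the definition of a critical scheme.
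\end{proof}

Critical schemes have a water-filling structure. Define the \emph{water level} of Decoder $i$ to be $w_i=1/\mu_i\in(0,\infty]$ for the trace and $w_i=d_i$ for the scaled identity.

\begin{lemma}\label{lem:water}
For a critical scheme and fixed $i$, the matrices $G_i$, $C_i$ and $S_i$ commute. On a common eigenvector, write the eigenvalues of $G_i$ and $C_i$ as $g$ and $(1-b)g$, so that $F_i$ has eigenvalue $(b-\lambda_i)g$. Then $0\le b\le1$, and $S_i$ is nonzero on this vector if and only if $g>w_i$. For the trace, $b=\min\{g/w_i,1\}$. For the scaled identity, $b=0$ if $g<w_i$ and $b=1$ if $g>w_i$.
\end{lemma}
\begin{proof}
By \eqref{eq:slack}, $Q_i$ and $E_i$ commute. On $\ker C_i$ we have $Q_iE_i=I$, and hence $E_i=w_iI$ there, again by \eqref{eq:slack}. The range of $S_i$ lies in $\ker C_i$, so $S_i$ commutes with $E_i$ and $Q_i$. Consequently $C_i$ and $G_i=(E_i^{-1}-S_i)^{-1}$ commute with all of these and with each other.

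If $S_i$ is positive on a common eigenvector, then $C_i$ vanishes on it, so $b=1$ and $g>w_i$. Otherwise $G_i$ and $E_i$ agree on it, and $b=qg$, where $q$ is the eigenvalue of $Q_i$. In that case $b\le1$ by \eqref{eq:C}. For the trace this says $b=g/w_i\le1$. For the scaled identity, feasibility gives $g\le w_i$, and \eqref{eq:slack} gives $q=0$ when $g<w_i$.
\end{proof}

\subsection{A Quadratic Test Channel}

We now prove Theorem~\ref{thm:neg}, working near zero rate. In this subsection $\lambda_i\ge0$ with $\lambda_1+\lambda_2=1$, $Q_i\succeq0$, and $B_i=K_iQ_iK_i$. The scheme $(0,0,0)$ is stationary exactly when
\begin{equation}\label{eq:zero}
B_i\preceq K_i\quad(i=1,2),\qquad M=\lambda_1K_1+\lambda_2K_2-B_1-B_2\succeq0 .
\end{equation}

\begin{lemma}\label{lem:gauss}
Under \eqref{eq:zero}, every Gaussian scheme of every block length satisfies
\[
2(\lambda_1R_1+\lambda_2R_2)\ge\sum_i\Tr Q_i(K_i-\bar E_i).
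\]
\end{lemma}
\begin{proof}
Condition \eqref{eq:zero} is preserved by tensoring with $I_n$, so we may take $n=1$. The function $\psi_S(K)=\log|I+KS|$ of two positive semidefinite matrices is increasing in each of them. It is concave and subadditive in $K$. The gradient of $\psi_{S+S_i}$ at $K_i$ is $K_i^{-1}(K_i-E_i)K_i^{-1}$. With $C_i=K_i-B_i$, concavity therefore gives
\[
\psi_{S+S_i}(K_i)-\Tr Q_i(K_i-E_i)\ge\psi_{S+S_i}(C_i)\ge\psi_S(C_i).
\]
Since $C_1+C_2=\lambda_2K_1+\lambda_1K_2+M$, we also have
\[
\psi_S(C_1)+\psi_S(C_2)\ge\psi_S(C_1+C_2)\ge\lambda_2\psi_S(K_1)+\lambda_1\psi_S(K_2).
\]
The claim follows because $2\sum_i\lambda_iR_i=\sum_i\psi_{S+S_i}(K_i)-\lambda_2\psi_S(K_1)-\lambda_1\psi_S(K_2)$.
\end{proof}

The inequality is linear in the rates and errors, so it survives time sharing as well. Say that $Q_i$ is \emph{matched} to $\Gamma$ if, for some $\mu_i>0$, it equals $\mu_iI$ (trace), or it equals $\mu_iu_iu_i^T$, where the largest eigenvalue of $K_i$ is simple with unit eigenvector $u_i$ (scaled identity). Then $\Tr Q_iE\le\mu_i\Gamma(E)$ with equality at $E=K_i$, and $Q_i$ is the gradient of $\mu_i\Gamma$ at $K_i$. For matched multipliers, Lemma~\ref{lem:gauss} yields
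\begin{equation}\label{eq:r}
R_G^\infty(\mb d)\ge r(\mb d):=\frac12\sum_i\mu_i\big(\Gamma(K_i)-d_i\big).
\end{equation}

\begin{proposition}\label{prop:quad}
Suppose that \eqref{eq:zero} holds with matched $Q_i$, and that the quadratic form $K_1-K_2$ takes both signs on $\ker M$. Suppose also that some symmetric matrix $\sigma$ satisfies $M\sigma=0$ and
\[
\Omega:=\sum_i\Tr\big[\sigma(2B_i-\lambda_iK_i)\,\sigma K_i\big]<0 .
\]
Then $R(\mb d)<r(\mb d)$ for some $\mb d$.
\end{proposition}
\begin{proof}
For $\zeta\in\ker M$, let $\xi=\mb X^T\sigma\mb X+\zeta^T\mb X$ and $\Theta=4\sigma K_{\mb X}\sigma+\zeta\zeta^T$. Put $\mb a_i=2\sigma\,\mathbb E[\mb X|\mb Y_i]+\zeta$. Given $\mb Y_i$, the source is Gaussian with covariance $K_i$. Hence
\[
\Var(\xi|\mb Y_i)=2\Tr(\sigma K_i\sigma K_i)+\mb a_i^TK_i\mb a_i,\qquad \Cov(\mb X,\xi|\mb Y_i)=K_i\mb a_i .
\]
Moreover, $\Theta_i:=\mathbb E[\mb a_i\mb a_i^T]=\Theta-4\sigma K_i\sigma$. Thus
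\[
V_i:=\mathbb E\Var(\xi|\mb Y_i)=\Tr K_i\Theta-2\Tr(\sigma K_i\sigma K_i).
\]
The difference $V_1-V_2$ is a constant plus $\zeta^T(K_1-K_2)\zeta$, so we can choose $\zeta$ with $V_1=V_2=V$. Since $M\Theta=0$,
\begin{equation}\label{eq:gain}
V-\sum_i\Tr B_i\Theta_i=\sum_i(\lambda_iV_i-\Tr B_i\Theta_i)=\Tr M\Theta+2\Omega=2\Omega .
\end{equation}

Use no private descriptions, and take the scalar common description $W=\sqrt\gamma\,\xi+N$ with $N$ standard Gaussian and independent. The Gaussian bound on entropy gives
\[
2I(\mb X;W|\mb Y_i)\le\mathbb E\log\big(1+\gamma\Var(\xi|\mb Y_i)\big)\le\gamma V .
\]
The best estimator that is affine in $W$ for each value of $\mb Y_i$ has error covariance
\[
K_i-\mathbb E\frac{\gamma K_i\mb a_i\mb a_i^TK_i}{1+\gamma\Var(\xi|\mb Y_i)}=K_i-\gamma K_i\Theta_iK_i+o(\gamma)
\]
as $\gamma\to0$, by dominated convergence. Let $d_i$ be the value of $\Gamma$ at this matrix. Theorem~\ref{thm:HB} gives $2R(\mb d)\le\gamma V$. On the other hand, by \eqref{eq:gain},
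\[
2r(\mb d)=\gamma\sum_i\Tr B_i\Theta_i+o(\gamma)=\gamma(V-2\Omega)+o(\gamma),
\]
which exceeds $\gamma V$ for small $\gamma$.
\end{proof}

\begin{lemma}\label{lem:ex}
For either distortion measure, the hypotheses of Proposition~\ref{prop:quad} can be met with $k=3$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:ex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
The hypotheses of Proposition~\ref{prop:quad} do not involve $K_{\mb X}$, so we take it to be a large multiple of the identity. Lemma~\ref{lem:ex} then gives a three-dimensional instance with $R(\mb d)<r(\mb d)$.

Form the product of $\ell=\lfloor k/3\rfloor$ copies of it and $k-3\ell$ scalar components with $K_1=K_2=\eta$. For the trace, use the distortions $\ell d_i+(k-3\ell)\eta$ and the multipliers $\mu_iI$. For the scaled identity, keep the distortions $d_i$, and use $Q_i$ on each copy and zero on the scalar components. For small $\eta$, condition \eqref{eq:zero} holds for the product, and Lemma~\ref{lem:gauss} shows that Gaussian schemes need rate at least $\ell\,r(\mb d)$. Coding the copies separately, and not describing the scalar components, achieves $\ell R(\mb d)$. Since $\ell\ge k/5$, the theorem follows.
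\end{proof}

\section{Converse Results}\label{sec:conv}

Throughout this section we fix a decomposition and a block diagonal critical scheme with block diagonal $Q_i$. One exists by Proposition~\ref{prop:kkt}.

\begin{proposition}\label{prop:conv}
If there is a bridge on every block, then $R(\mb d)=R_G(\mb d)=\max\{R_1,R_2\}$.
\end{proposition}
\begin{proof}
By \eqref{eq:slack}, a code with $\Gamma(\wh E_i)\le d_i+\epsilon$ has $\Tr Q_i(\wh E_i-E_i)\le\epsilon\Tr Q_i$. Letting $\epsilon\to0$ in Theorem~\ref{thm:lb} gives $R(\mb d)\ge\max\{R_1,R_2\}$. Feasibility gives $\max\{R_1,R_2\}\ge R_G(\mb d)\ge R(\mb d)$.
\end{proof}

To prove Theorem~\ref{thm:main} it remains to construct the bridges. From now on all matrices are restricted to one block. We use two elementary facts. First, $F_1+F_2\preceq0$ implies
\begin{equation}\label{eq:norms}
\|F_1^+\|\le\|F_2^-\|,\qquad\|F_2^+\|\le\|F_1^-\|.
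\end{equation}
Second, Lemma~\ref{lem:water} and the inequality $\lambda_i-b\le\lambda_i(1-b)$ give
\begin{equation}\label{eq:FC}
F_i^-\preceq\lambda_iC_i .
\end{equation}

\begin{lemma}\label{lem:bridge}
A bridge exists if $\lambda_1\lambda_2=0$. If $\lambda_1\lambda_2>0$, each of the following conditions is sufficient, as is its counterpart with the indices exchanged:
\begin{align}
F_1^+&\preceq\lambda_2C_2,\label{eq:B1}\\
F_2^-/\lambda_2+F_2^+/\lambda_1&\preceq G_1 .\label{eq:B2}
\end{align}
In particular, a bridge exists if $F_1^+=0$, if $F_2^+=0$, or if $M=0$.
\end{lemma}
\begin{proof}
If $\lambda_2=0$, then $F_1=-C_1$ and $(A,Z)=(0,C_1)$ is a bridge. The case $\lambda_1=0$ is symmetric.

Under \eqref{eq:B1}, take $A=F_1^+/\lambda_2$ and $Z=A+F_1^-/\lambda_1$. Then $A\preceq C_2$ and $A-\lambda_1Z=F_1$. Also $Z\preceq G_1$ by Lemma~\ref{lem:water}, since $-\lambda_1\le b-\lambda_1\le\lambda_2$.

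Under \eqref{eq:B2}, take $A=F_2^-/\lambda_2$ and $Z=A+F_2^+/\lambda_1$. Then $Z\preceq G_1$ and $A-\lambda_1Z=-F_2$. Also $A\preceq C_2$ by \eqref{eq:FC}.

Finally, $M=0$ gives $F_1^+=F_2^-$, so \eqref{eq:B1} follows from \eqref{eq:FC}.
\end{proof}

\begin{remark}
Taking a single block, we obtain a criterion that applies to arbitrary side information. We have $R(\mb d)=R_G(\mb d)$ whenever a minimizer in \eqref{eq:RG} has $R_1\ne R_2$, or $\Gamma(E_i)<d_i$ for some $i$, or $S\succ0$. These conditions force $\lambda_1\lambda_2=0$, $F_i^+=0$ and $M=0$, respectively.
\end{remark}

By Lemma~\ref{lem:bridge}, we may assume in the following subsections that $\lambda_1,\lambda_2>0$ and that $F_1^+$ and $F_2^+$ are both nonzero. By \eqref{eq:norms}, each $F_i$ then has both a positive and a negative eigenvalue.

\subsection{Converse for Bivariate and Degraded Blocks}

In case (a) the block must now have dimension exactly two. Let $m_i$ be the smaller eigenvalue of $G_i$. In Lemma~\ref{lem:water}, $b$ is nondecreasing in $g$. The negative eigenvalue of $F_i$ therefore occurs at $g=m_i$, and so $\|F_i^-\|\le\lambda_im_i$. By symmetry assume that $m_2\le m_1$. Then, using \eqref{eq:norms},
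\[
\|F_2^-\|/\lambda_2\le m_2\le m_1,\qquad \|F_2^+\|/\lambda_1\le\|F_1^-\|/\lambda_1\le m_1 .
\]
The ranges of $F_2^-$ and $F_2^+$ are orthogonal, so the left side of \eqref{eq:B2} is at most $m_1I\preceq G_1$.

In case (b), assume by symmetry that $K_2\preceq K_1$. Then $G_2\preceq G_1$. By Lemma~\ref{lem:water}, the left side of \eqref{eq:B2} is at most $G_2$, so \eqref{eq:B2} holds again.

\subsection{Converse for Covariances Within a Factor of Three}

In case (c), inverting the hypothesis and adding $S$ gives $\frac13G_1\preceq G_2\preceq3G_1$. Both water levels are finite, because $F_i^+\ne0$. By symmetry assume that
\[
\rho:=\frac{\lambda_1w_1}{\lambda_2w_2}\ge1 .
\]
We shall verify \eqref{eq:B1}. All relations used are homogeneous in $(G_i,C_i,F_i,w_i)$, so we normalize $w_2=1$. Write $g_i=\|G_i\|$. The minimum over $g$ of $g^2/w_i-\lambda_ig$ is $-\lambda_i^2w_i/4$. Hence
\begin{equation}\label{eq:quarter}
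\|F_2^+\|\le\|F_1^-\|\le\frac{\lambda_1^2w_1}4=\frac{\lambda_1\lambda_2\rho}4,\qquad
\|F_1^+\|\le\|F_2^-\|\le\frac{\lambda_2^2}4 .
\end{equation}

We first show that $G_2\prec I$. Since $F_1^+\ne0$, we have $\lambda_1w_1<g_1\le3g_2$. If $g_2\ge1$, then $\|F_2^+\|=\lambda_1g_2$, and \eqref{eq:quarter} gives $4g_2\le\lambda_1w_1$, a contradiction. Thus
\[
F_2=G_2^2-\lambda_2G_2,\qquad C_2=G_2(I-G_2)\succ0 .
\]

Next we show that $\rho<3$. Let $v$ be a unit eigenvector of $G_1$ for $g_1$, and let $g=v^TG_2v$. Then
$0<v^TF_1v\le-v^TF_2v\le\lambda_2g-g^2$,
so $g<\lambda_2$. It follows that $\rho\lambda_2=\lambda_1w_1<g_1\le3g<3\lambda_2$.

Now let $y=\min\{g_1/w_1,1\}-\lambda_1>0$. Then $\|F_1^+\|=yg_1$ and $g_1\ge(\lambda_1+y)w_1$. Since $w_1=\rho\lambda_2/\lambda_1$, the second part of \eqref{eq:quarter} gives
\begin{equation}\label{eq:y}
y(\lambda_1+y)\le\frac{\lambda_1\lambda_2}{4\rho}.
\end{equation}
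We bound $F_1^+$ in two ways:
\begin{align}
F_1^+&\preceq yG_1\preceq3yG_2,\label{eq:up1}\\
F_1^+&=F_1+F_1^-\preceq\lambda_2G_2-G_2^2+\tfrac14\lambda_1\lambda_2\rho I\preceq(\lambda_2-3y)(I-G_2).\label{eq:up2}
\end{align}
The last inequality holds because, for every real $x$,
\begin{align*}
(\lambda_2-3y)(1-x)-\lambda_2x+x^2-\tfrac14\lambda_1\lambda_2\rho
&=\big(x-\lambda_2+\tfrac32y\big)^2+\lambda_1\lambda_2\big(1-\tfrac\rho4\big)-3\lambda_1y-\tfrac94y^2\\
&\ge\lambda_1\lambda_2\Big(1-\frac\rho4-\frac3{4\rho}\Big)
=\lambda_1\lambda_2\,\frac{(\rho-1)(3-\rho)}{4\rho}\ \ge0,
\end{align*}
where we used \eqref{eq:y}. Finally, $C_2^{-1}=G_2^{-1}+(I-G_2)^{-1}$. Therefore \eqref{eq:up1} and \eqref{eq:up2} give
\[
(F_1^+)^{1/2}C_2^{-1}(F_1^+)^{1/2}\preceq3yI+(\lambda_2-3y)I=\lambda_2I,
\]
which is equivalent to \eqref{eq:B1}.

\subsection{Converse for Small Distortions}

Suppose first that the inequalities in (d) are strict. Then $E_i\preceq d_iI\prec K_i$, so $S+S_i\succ0$ for both $i$. If $S_1\ne0$, then Lemma~\ref{lem:water} and \eqref{eq:norms} give
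\[
\lambda_2w_1<\|F_1^+\|\le\|F_2^-\|\le\lambda_2w_2 .
\]
In the same way $S_2\ne0$ implies $w_2<w_1$. Hence one of $S_1,S_2$ vanishes. Then $S\succ0$, so $M=0$, and Lemma~\ref{lem:bridge} provides a bridge.

By Proposition~\ref{prop:conv}, this proves Theorem~\ref{thm:main} when (d) is only used with strict inequalities. In general we apply that case to $(1-\epsilon)\mb d$ and obtain
\[
R(\mb d)\le R_G(\mb d)\le R_G((1-\epsilon)\mb d)=R((1-\epsilon)\mb d).
\]
Continuity of $R$ completes the proof of Theorem~\ref{thm:main}.

\section{Concluding Remarks}\label{sec:end}

Unal and Wagner show that their Minimax bound equals $R(\mb d)$ for trace constraints satisfying \eqref{eq:small}~\cite[Section VI-B]{UW}. On numerical evidence, they conjecture that it can be strictly larger there than their Maximin bound~\cite[Conjecture 1]{UW}. The first-order conditions above give a short proof.

\begin{proposition}
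There is an instance with trace constraints satisfying \eqref{eq:small} for which the Maximin bound is strictly smaller than $R(\mb d)$.
\end{proposition}
\begin{proof}
The Maximin bound is the larger of
\[
\sup_{\mb Y}\ \inf_{\mb W,\mb U_1,\mb U_2}\ \big[I(\mb X;\mb W,\mb U_1|\mb Y_1)+I(\mb X;\mb U_2|\mb W,\mb U_1,\mb Y)\big]
\]
and its counterpart with the indices exchanged. Here $\mb Y$ is jointly Gaussian with $\mb X\lra\mb Y\lra(\mb Y_1,\mb Y_2)$, and the auxiliaries are generated from $\mb X$ and meet the constraints of Theorem~\ref{thm:HB}. For the auxiliaries of a Gaussian scheme, the last mutual information is at most $I(\mb X;\mb U_2|\mb W,\mb Y_2)$. So the Maximin bound is at most $\max_i\min R_i$, where each minimum is over feasible Gaussian schemes.

Let $\eta_1=1/10$ and $\eta_2=1/20$. Put $a_j=(1+\eta_j)/(1+\eta_j^2)$ and $b_j=(1-\eta_j)/(1+\eta_j^2)$, so that $a_j^2+b_j^2=a_j+b_j$. With $s_j=1/b_j-1/4$, define
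\[
G_1=\diag(a_1,b_1,a_2,b_2),\qquad G_2=\diag(b_1,a_1,b_2,a_2),\qquad S=\diag(s_1,s_1,s_2,s_2),
\]
and set $K_i^{-1}=G_i^{-1}-S$ and $d_i=\Tr G_i<4$. Since $0<1/b_j-1/a_j<1/4$, we have $0\prec K_i^{-1}\preceq I/4$, so \eqref{eq:small} holds. The scheme $(S,0,0)$ is critical with $\lambda_i=\mu_i=1/2$ and $M=0$. By Lemma~\ref{lem:bridge} and Proposition~\ref{prop:conv}, it has $R_1=R_2=R(\mb d)$.

If this scheme also minimized $R_1$ alone, the argument of Proposition~\ref{prop:kkt} and $S\succ0$ would give multipliers with $G_1=\mu_1'G_1^2+\mu_2'G_2^2$. Subtracting the two entries of the $j$th pair gives $\mu_1'-\mu_2'=1/(a_j+b_j)$ for both $j$. This is impossible, since $a_1+b_1\ne a_2+b_2$. Hence $\min R_1<R(\mb d)$, and by symmetry $\min R_2<R(\mb d)$.
\end{proof}

We have not determined $R(\mb d)$ for all instances with $k\ge3$. By Theorem~\ref{thm:neg}, no formula based only on Gaussian test channels in the Heegard--Berger scheme can do so. We do not know the largest factor that can replace three in Theorem~\ref{thm:main}(c), or whether (c) has an analogue for scaled-identity constraints.

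\appendices

\section{}\label{app:seg}

\begin{proof}[Proof of Lemma~\ref{lem:seg}]
Write $\phi=\phi_S$ and $\bar G=(K_{\mb X}^{-1}+S)^{-1}$. For $0\prec G\in\mathcal G_S$, put
\[
\Psi(G)=G^{-1}\big(G-\wh E(G)\big)G^{-1}.
\]
We establish four facts.

\emph{1) $\phi$ is continuous on $\mathcal G_S$.}
Let $\mb N^n$ and $\wt{\mb N}^n$ be independent standard Gaussian sequences. For $0\preceq\Sigma\preceq K_{\mb X}$, set $\mb X_\Sigma=(K_{\mb X}-\Sigma)^{1/2}\mb N+\Sigma^{1/2}\wt{\mb N}$ in each letter, and let $J_\Sigma=f(\mb X^n_\Sigma)$. Then $H(J|\mb Y_G^n)=H(J_{\Sigma(G)}|\mb N^n)$. As $\Sigma'\to\Sigma$, the vector $\mb X^n_{\Sigma'}$ converges to $\mb X^n_\Sigma$ while its law stays fixed. Lusin's theorem gives $\Pr(J_{\Sigma'}\ne J_\Sigma)\to0$. Since $\mathcal J$ is finite, Fano's inequality gives continuity of the conditional entropy.

\emph{2) $\nabla\phi=\Psi$ for $0\prec G\prec\bar G$.}
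We may take $\mb Y_G=\Lambda^{1/2}\mb X+\mb N$ with $\Lambda=G^{-1}-\bar G^{-1}\succ0$. Use
\[
H(J|\mb Y_G^n)=H(J)-I(\mb X^n;\mb Y_G^n)+I(\mb X^n;\mb Y_G^n|J),
\]
together with $\frac2nI(\mb X^n;\mb Y_G^n)=\log(|K_{\mb X}|/|\Sigma(G)|)$ and $|I-GS|=|G|/|\Sigma(G)|$. This gives
\[
\phi(G)=\text{const}+\log|G|+\frac2nI(\mb X^n;\mb Y_G^n|J).
\]
For an input with finite second moments, the gradient of $I(\mb X;\Lambda^{1/2}\mb X+\mb N)$ with respect to $\Lambda$ is half the error covariance of the conditional mean~\cite{PV}. Apply this to $\mb X^n$ given each value of $J$. The last term above then has gradient $\wh E(G)$ with respect to $\Lambda$. Since $d\Lambda=-G^{-1}(dG)G^{-1}$, the claim follows.

\emph{3) If $0\prec G\preceq\wt G\preceq\bar G$, then $\Psi(G)\succeq\Psi(\wt G)$.}
Let $\Delta=G^{-1}-\wt G^{-1}$. We may take $\mb Y_G=(\mb Y_{\wt G},\mb V)$, where $\mb V=\Delta\mb X+\Delta^{1/2}\mb N$ and $\mb N$ is independent standard Gaussian noise. Let $\wt{\mb X}_t=\mathbb E[\mb X_t|J,\mb Y^n_{\wt G}]$. The estimator $G(\wt G^{-1}\wt{\mb X}_t+\mb V_t)$ has error $G[\wt G^{-1}(\mb X_t-\wt{\mb X}_t)-\Delta^{1/2}\mb N_t]$. The conditional mean does at least as well, so
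\[
G^{-1}\wh E(G)G^{-1}\preceq\wt G^{-1}\wh E(\wt G)\wt G^{-1}+\Delta ,
\]
which is the claim.

\emph{4) If $N\succeq0$ and $NS=0$, then $\Tr N\Psi(G)\ge0$.}
With $\Sigma=\Sigma(G)$ we have $\wh E(G)\preceq\Sigma$ and $G^{-1}=\Sigma^{-1}+S$. Hence $\Psi(G)\succeq-S-S\Sigma^{-1}S$, and $N$ annihilates the right side.

For (i), consider the segment from $(1-2\epsilon)C+\epsilon G$ to $(1-\epsilon)G$. It lies in the interior of $\mathcal G_S$, its points are dominated by $G$, and its direction is $(1-2\epsilon)(G-C)\succeq0$. By 2) and 3), the increment of $\phi$ along it is at least $(1-2\epsilon)\Tr[(G-C)\Psi(G)]$. Let $\epsilon\to0$ and use 1).

For (ii), the map $P\mapsto(1-2\epsilon)P+\epsilon\bar G$ preserves the hypotheses. By 1), we may therefore assume that all four points are interior. Let $P_t$ and $\wt P_t$, $0\le t\le1$, be the linear interpolations, so that $P_t\preceq\wt P_t$. By 3) and then 4),
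\[
\Tr\big[(P_1-P_0)\Psi(P_t)\big]\ge\Tr\big[(P_1-P_0)\Psi(\wt P_t)\big]\ge\theta\Tr\big[(\wt P_1-\wt P_0)\Psi(\wt P_t)\big].
\]
Integrate over $t$ and use 2).
\end{proof}

\section{}\label{app:ex}

\begin{proof}[Proof of Lemma~\ref{lem:ex}]
We take $\lambda_1=\epsilon$, $\lambda_2=1-\epsilon$ and $K_1=L/\epsilon$, with $\epsilon$ to be chosen last. For the trace, let
\[
L=\begin{pmatrix}3&50&5\\50&2560&50\\5&50&9\end{pmatrix},\qquad B_1=\frac{L^2}{512}.
\]
For the scaled identity, let
\[
L=\begin{pmatrix}3&2&5\\2&39/2&1\\5&1&9\end{pmatrix},\qquad B_1=5aa^T,\quad a=(1,6,1)^T .
\]
In both cases $L\succ0$: the submatrix on the indices $\{1,3\}$ is positive definite, and its Schur complement is $60$ and $10$, respectively. In the second case $La=20a$, and $20$ is the simple largest eigenvalue by the Perron--Frobenius theorem. So $Q_1=K_1^{-1}B_1K_1^{-1}$ is matched in both cases.

The entries of $B_1$ in positions $(1,1)$, $(1,3)$, $(3,3)$ are $\frac{2534}{512},5,\frac{2606}{512}$ in the first case and $5,5,5$ in the second. The entry $(2,3)$ is $\frac{128700}{512}$ and $30$, respectively. In both cases $F=B_1-L$ therefore satisfies
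\[
F_{11}>0,\qquad F_{13}=0,\qquad F_{33}<-3,\qquad F_{23}>0 .
\]
For $t>0$, define
\[
z=(0,1,-t)^T,\quad M=\frac{F_{23}}t\,zz^T,\quad u=(1,0,0)^T,\quad v=(-6,5t,5)^T,\quad\sigma=uv^T+vu^T .
\]
Then $M\succeq0$, $Mu=Mv=0$ and $\sigma_{33}=0$. Moreover,
\[
F+M=\diag(P,-c),\qquad P=\begin{pmatrix}F_{11}&F_{12}\\F_{12}&F_{22}+F_{23}/t\end{pmatrix},\qquad c=-F_{33}-tF_{23}.
\]
Let $D=2B_1-L$ and
\[
\omega=\Tr(\sigma D\sigma L)=(u^TDu)(v^TLv)+(v^TDv)(u^TLu)+2(u^TDv)(u^TLv).
\]
At $t=0$ we have $(u^TLu,\,u^TLv,\,v^TLv)=(3,7,33)$. The corresponding values for $D$ are $(7,-17,-23)$ for the scaled identity, which gives $\omega=-76$. For the trace they are $(7,-17,-23)+\frac1{256}(-26,156,214)$, which gives $\omega=-76+\frac{123}{16}$. We can thus fix $t>0$ so small that
\[
\omega<0,\qquad P\succ0,\qquad c>3,\qquad v^TLv<75 .
\]

Now set
\[
K_2=\diag(\wt K,\,c/\epsilon),\qquad B_2=\diag(\wt B,\,c/\epsilon),\qquad\text{where }(1-\epsilon)\wt K-\wt B=P .
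\]
For the scaled identity, take $\wt B=0$. For the trace, take $\wt B=(\epsilon/c)\wt K^2$, and solve the resulting quadratic equation in an eigenbasis of $P$, choosing the smaller roots. In both cases $\wt K=P+O(\epsilon)$ and $\wt B=O(\epsilon)$. For small $\epsilon$, the multiplier $Q_2$ is matched and $B_i\preceq K_i$ for both $i$. Also
\[
\lambda_1K_1+\lambda_2K_2-B_1-B_2=-F+\diag(P,-c)=M ,
\]
so \eqref{eq:zero} holds. As $\epsilon\to0$, the form $\epsilon(K_1-K_2)$ tends to $3>0$ at $u$ and to $v^TLv-25c<0$ at $v$. So it takes both signs on $\ker M$.

It remains to evaluate $\Omega$. The term with $i=1$ equals $\omega/\epsilon$. In the term with $i=2$,
\[
2B_2-\lambda_2K_2=\diag\big(-P+O(\epsilon),\ c/\epsilon+c\big),\qquad K_2=\diag\big(P+O(\epsilon),\ c/\epsilon\big).
\]
There is no contribution of order $\epsilon^{-2}$, because $\sigma_{33}=0$. With $s=(\sigma_{13},\sigma_{23})^T$, the two contributions of order $\epsilon^{-1}$ are $\pm(c/\epsilon)\,s^TPs$, and they cancel. Hence $\Omega=\omega/\epsilon+O(1)$, which is negative for small $\epsilon$.
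\end{proof}

\end{document}
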